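\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Matrices of constant co-rank two and triple products]{Skew-symmetric matrices of constant co-rank two and triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
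We give a short proof of the theorem of Boralevi, Faenzi and Mezzetti that characterises the kernels of skew-symmetric matrices of linear forms of constant co-rank $2$ on $\PP^3$. Serre duality and the Koszul complex of a point take the place of derived categories. The matrix is given by a triple product formula, so it is skew-symmetric from the outset. We also show that the second of the two conditions in the theorem always follows from the first.
\end{abstract}

\maketitle

\section{Introduction}

A matrix of linear forms has \emph{constant rank} when its rank is the same at all points of projective space. Its kernel and cokernel are then vector bundles, a point of view that goes back to Sylvester \cite{sylvester}; an account of the subject can be found in \cite{IL}. This note is about skew-symmetric matrices in $4$ variables, of size $r+2$ and constant rank $r$. The first example, with $r=8$, was found by Westwick \cite{westwick}. Any such matrix $A$ fits into an exact sequence:
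\begin{equation}\label{intro seq}
0 \to E(-\tfrac r4-2) \to \OO_{\PP^3}(-2)^{r+2} \xr{A} \OO_{\PP^3}(-1)^{r+2} \to E(\tfrac r4-1) \to 0,
\end{equation}
with $E$ a bundle of rank $2$, $c_1(E)=0$ and $c_2(E)=\frac{r(r+4)}{48}$.

Boralevi, Faenzi and Mezzetti determined which bundles $E$ occur \cite[Thm.~3.3]{BFM}. They are those for which some class $\beta \in \Ext^2(E(\frac r4-1),E(-\frac r4-2))$ satisfies two non-degeneracy conditions, called $(\star)$ and $(\star\star)$ and recalled below. Applied to instanton bundles, this criterion gave new matrices of size $10$ and $14$.

Their proof has two stages. In the first, following a suggestion of Kuznetsov, they form the cone of $\beta$ in the derived category of $\PP^3$, and Beilinson's theorem \cite{beilinson} turns it into a square matrix of linear forms. In the second they show that this matrix becomes skew-symmetric after a change of basis. For this they compare the extension with its dual \cite[Lemma~3.5]{BFM}, with the help of a lemma of Kapranov \cite{kapranov}. Later, Boralevi, Faenzi and Lella \cite{BFL} developed a parallel approach through truncated graded modules. Their result on skew-symmetry \cite[Thm.~4.2]{BFL} again relies on \cite[Lemma~3.5]{BFM}.

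Our aim is to replace both stages with a formula. From $\beta$ we write down a complex $(K,d)$ of graded modules with a symmetric pairing $\langle\ ,\ \rangle$. Condition $(\star)$ makes two of its graded pieces exact, so that there $d$ has a right inverse $h$ on cocycles. At the point $\ell_1=\ell_2=\ell_3=0$, the matrix is the following bilinear form on one of the cohomology groups of $K$:
\begin{equation}\label{formula}
(u',u) \longmapsto \sum_{\sigma \in \mathfrak S_3} \sgn(\sigma)\,\big\langle h(\ell_{\sigma(1)}u'),\ \ell_{\sigma(2)}\,h(\ell_{\sigma(3)}u)\big\rangle .
\end{equation}
This has three consequences.
\begin{enumerate}
\item There is nothing to skew-symmetrise, since \eqref{formula} changes sign when $u$ and $u'$ are exchanged, like any triple product.
\item The entries are linear forms, since \eqref{formula} is linear in $\ell_1\wedge\ell_2\wedge\ell_3$.
\item The cokernel can be computed one point at a time, by a chase in the Koszul complex of $\ell_1,\ell_2,\ell_3$. Neither derived categories nor Beilinson's theorem are needed.
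\end{enumerate}

Several of the ingredients have earlier sources. The complex $K$ is a concrete model for the cohomology of the cone used in \cite{BFM}, and the observation that $\beta$ is automatically symmetric is also taken from that paper. Self-duality of the cone of a symmetric morphism is a basic fact in the theory of Witt groups \cite{balmer}, and making a chain map symmetric by averaging is familiar from the work on Pfaffian and symmetric resolutions \cite{walter,CC}. Koszul complexes are used to extract Beilinson's monads from cohomology in \cite{EFS}, and to obtain skew-symmetric matrices from sheaves with a duality in \cite{ES,CEFS}. Finally, our chase is the usual description of a third differential in a double complex. What we add is a model in which the duality holds exactly and without signs, and the resulting formula \eqref{formula}.

\vspace{0.2cm}

Section \ref{setup} fixes the notation and recalls the two conditions. Section \ref{construction} contains the complete proof of the criterion, Theorem \ref{main}. In Section \ref{one condition}, which is a complement, we show that $(\star)$ implies $(\star\star)$ for every $E$; in \cite{BFM} this was obtained for general instantons.

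\section{Set-up and the two conditions}\label{setup}

The ground field $\kk$ is algebraically closed, of characteristic different from $2$. We put $R=\kk[x_0,\ldots,x_3]$ and $\OO=\OO_{\PP^3}$, and we write $B|_x$ for the fibre of a vector bundle $B$ at a point $x$.

Besides the formal properties of cohomology and Chern classes, we use three facts from \cite[II.5, III.5, III.7]{Har}. Every coherent sheaf is a quotient of a finite sum of line bundles $\OO(-m)$ with $m\ge 0$. The groups $\HH^1(\OO(m))$ and $\HH^2(\OO(m))$ vanish for all $m$, and $\HH^3(\OO(m))$ vanishes for $m \ge -3$. For a vector bundle $B$, cup product identifies $\HH^{3-q}(B^*(-4))$ with $\HH^q(B)^*$ (Serre duality).

\subsection{The conditions}

Throughout, $r\ge 0$ is an integer equal to $12s$ or $12s-4$ with $s\in\N$, and $E$ is a vector bundle of rank $2$ on $\PP^3$ with $c_1(E)=0$ and $c_2(E)=\frac{r(r+4)}{48}$. Set:
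\[
F=E(\tfrac r4-1), \qquad G=E(-\tfrac r4-2).
\]
Since $E\simeq E^*$, we can identify $G$ with $F^*(-3)$. Product with a class $\beta\in\Ext^2(F,G)$ gives, for all $p,t\in\Z$, a map:
\[
\mu^p_t:\HH^p(F(t))\to\HH^{p+2}(G(t))=\HH^{1-p}(F(-1-t))^*,
\]
where the equality is Serre duality. The conditions of \cite{BFM} are:
\[
(\star)\quad
\left\{\begin{array}{l}
\mu^0_0 \text{ and } \mu^1_0 \text{ are bijective;}\\
\HH^2(F)=\HH^3(F)=\HH^0(G)=\HH^1(G)=0;
\end{array}\right.
\]
\[
(\star\star)\quad
\left\{\begin{array}{l}
\mu^0_1 \text{ is surjective and } \mu^1_1 \text{ is bijective;}\\
\HH^2(F(1))=\HH^3(F(1))=\HH^0(G(1))=0.
\end{array}\right.
\]
Cohomology is zero outside degrees $0,\ldots,3$. Hence $(\star)$ says that $\mu^p_0$ is bijective for all $p\in\Z$, while $(\star\star)$ says that $\mu^p_1$ is surjective for $p=0$ and bijective for $p\ne -1,0$.

\subsection{The Koszul complex of a point}

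Let $x\in\PP^3$, and let $\bl=(\ell_1,\ell_2,\ell_3)$ be a basis of the linear forms vanishing at $x$. If $u$ is an element of an $R$-module, and $w$, $z$ are triples of elements, we write:
\begin{gather*}
\bl u=(\ell_1u,\ell_2u,\ell_3u), \qquad \bl\cdot z=\ell_1z_1+\ell_2z_2+\ell_3z_3,\\
\bl\times w=(\ell_2w_3-\ell_3w_2,\ \ell_3w_1-\ell_1w_3,\ \ell_1w_2-\ell_2w_1).
\end{gather*}
Thus $\bl\times\bl u=0$ and $\bl\cdot(\bl\times w)=0$. As $\bl$ is a regular sequence, its Koszul complex gives, for $m\ge 0$, an exact sequence ending with evaluation at $x$:
\begin{equation}\label{koszul}
0\to R_{m-2}\xr{\ \bl\ }R_{m-1}^{\oplus 3}\xr{\ \bl\times\ }R_m^{\oplus 3}\xr{\ \bl\cdot\ }R_{m+1}\to\OO(m+1)|_x\to 0.
\end{equation}
Transposition exchanges the maps $\bl$ and $\bl\cdot{}$, and changes the sign of $\bl\times{}$.

\section{The construction}\label{construction}

\subsection{From the matrix to the class}

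This direction is the easy one, and we argue as in \cite{BFM}.

\begin{lem}\label{necessary}
Let $A:\OO(-2)^{r+2}\to\OO(-1)^{r+2}$ be skew-symmetric, of constant rank $r$, with kernel $G$. Then some $\beta\in\Ext^2(F,G)$ satisfies $(\star)$ and $(\star\star)$.
\end{lem}

\begin{proof}
By skew-symmetry the cokernel of $A$ is $G^*(-3)=F$. Let $\beta$ be the class of the resulting sequence \eqref{intro seq}, and let $M$ be the image of $A$. Up to sign, $\mu^p_t$ is the composition of two connecting maps:
\[
\HH^p(F(t))\to\HH^{p+1}(M(t))\to\HH^{p+2}(G(t)).
\]
Since $\OO(-2)$ and $\OO(-1)$ have no cohomology, the second map is bijective for $t=0,1$, and the first is bijective for $t=0$. Since $\OO$ has cohomology only in degree $0$, for $t=1$ the first map is surjective if $p=0$ and bijective if $p\ne-1,0$.
\end{proof}

\subsection{From the class to the matrix}

\begin{thm}[Boralevi--Faenzi--Mezzetti]\label{main}
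Let $r$ and $E$ be as in Section \ref{setup}. The following are equivalent:
\begin{enumerate}
\item $E(-\frac r4-2)$ is the kernel of a skew-symmetric matrix of linear forms $A:\OO(-2)^{r+2}\to\OO(-1)^{r+2}$ of constant rank $r$;
\item some class $\beta\in\Ext^2(E(\frac r4-1),E(-\frac r4-2))$ satisfies $(\star)$ and $(\star\star)$.
\end{enumerate}
\end{thm}

After Lemma \ref{necessary}, it remains to construct $A$ from $\beta$. The only part of $(\star\star)$ that we use is the vanishing $\HH^0(G(1))=0$.

\subsubsection{Proof of the theorem I. A self-dual complex}

Resolve $F^*$ by finite sums of line bundles $\OO(-m)$ with $m\ge0$, and dualise. We get a resolution, possibly infinite:
\[
0\to F\to I^0\xr{\partial}I^1\xr{\partial}I^2\to\cdots,
\]
where each $I^p$ is a finite sum of line bundles $\OO(m)$ with $m\ge 0$. It splits over every affine open set, so it stays exact on fibres, and $I\otimes I$ is a resolution of $F\otimes F$. Put $I^p=0$ for $p<0$, and $J^p_t=\HH^0(I^p(t))$. For $t\ge-3$ the terms of $I(t)$ and $(I\otimes I)(t)$ have no higher cohomology, so their global sections compute the cohomology of $F(t)$ and $(F\otimes F)(t)$.

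By Serre duality, $\beta\in\HH^2((F^*\otimes F^*)(-3))$ is a linear functional on $\HH^1((F\otimes F)(-1))$. The exchange of the two factors acts trivially on this group, because the line bundle $(\wedge^2F)(-1)$ has no $\HH^1$. Regard $\beta$ as a functional on the cocycles in:
\[
\HH^0\big((I^0\otimes I^1)(-1)\big)\oplus\HH^0\big((I^1\otimes I^0)(-1)\big).
\]
Extend it linearly to this whole space, and average over the exchange of the factors. The result is a symmetric functional $\lambda$ that agrees with $\beta$ on cocycles, and in particular kills coboundaries.

For $f\in J^p_t$ and $f'\in J^{1-p}_{-1-t}$, write $\lambda(f,f')=\lambda(f\otimes f')$; this is zero unless $p=0,1$. For any linear form $\ell$, and arguments of the appropriate degrees, we have:
\begin{equation}\label{lambda}
\lambda(f,f')=\lambda(f',f),\qquad \lambda(\ell f,f')=\lambda(f,\ell f'),\qquad \lambda(\partial f,f')+\lambda(f,\partial f')=0.
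\end{equation}
The last identity has content only for $f\in J^0_t$ and $f'\in J^0_{-1-t}$, where it says that $\lambda$ kills the coboundary of $f\otimes f'$. Moreover, the tensor product of two cocycles represents their cup product. So for $-2\le t\le 1$ the map $f\mapsto\lambda(f,-)$ induces $\mu^p_t$ in cohomology, up to a sign which plays no role.

We now define:
\[
K^p_t=J^p_t\oplus(J^{2-p}_{-1-t})^*,\qquad d(f,g)=\big(\partial f,\ \lambda(f,-)+g\circ\partial\big),\qquad \ell(f,g)=(\ell f,\ g\circ\ell).
\]
The last two identities in \eqref{lambda} give $d\ell=\ell d$ and $d^2=0$. Hence $K$ is a complex of graded $R$-modules, whose part of degree $t$ is a complex $K_t$ of finite-dimensional vector spaces. There is a perfect symmetric pairing:
\[
K^p_t\times K^{2-p}_{-1-t}\to\kk,\qquad \langle(f,g),(f',g')\rangle=g(f')+g'(f).
\]
Multiplication by $\ell$ is self-adjoint for it. So is $d$, because the expression:
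\[
\langle d(f,g),(f',g')\rangle=\lambda(f,f')+g(\partial f')+g'(\partial f)
\]
is symmetric in the two pairs. Therefore $K_{-1-t}$ is the dual complex of $K_t$. In particular, if we put:
\[
U=\HH^2(K_{-2}),\qquad V=\HH^0(K_1),
\]
then $V=U^*$.

\begin{claim}\label{exact}
If $(\star)$ holds, then $K_0$ and $K_{-1}$ are exact. If $\HH^0(G(1))=0$, then $\HH^p(K_{-2})=0$ for $p\ge3$.
\end{claim}

\begin{proof}
The pairs $(0,g)$ form a subcomplex of $K_t$, dual to $J_{-1-t}$, with quotient $J_t$. For $-2\le t\le1$, the associated long exact sequence is:
\begin{equation}\label{les}
\cdots\to\HH^p(K_t)\to\HH^p(F(t))\xr{\pm\mu^p_t}\HH^{p+2}(G(t))\to\HH^{p+1}(K_t)\to\cdots.
\end{equation}
So $(\star)$ makes $K_0$ exact, and with it the dual complex $K_{-1}$. For $p\ge3$ the same sequence gives $\HH^p(K_{-2})=\HH^p(F(-2))=\HH^{3-p}(G(1))^*$, whence the second statement.
\end{proof}

\subsubsection{Proof of the theorem II. Writing down the matrix}

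Fix $x$ and $\bl$ as in Section \ref{setup}. A \emph{staircase} of degree $p$ consists of $u\in K^{p+2}_{-2}$, $w\in(K^{p+1}_{-1})^{\oplus3}$ and $z\in(K^p_0)^{\oplus3}$ such that:
\begin{equation}\label{staircase}
du=0,\qquad dw=\bl u,\qquad dz=\bl\times w.
\end{equation}
For any staircase, $\bl\cdot z\in K^p_1$ is a cocycle. Also, every cocycle $u$ belongs to a staircase. Indeed, $\bl u$ is a triple of cocycles of the exact complex $K_{-1}$, which gives $w$; then $\bl\times w$ is a triple of cocycles of the exact complex $K_0$, which gives $z$.

\begin{claim}\label{matrix}
The staircases of degree $0$ define a skew-symmetric linear map:
\[
A_{\bl}:U\to V=U^*,\qquad [u]\mapsto[\bl\cdot z].
\]
The maps $A_{\bl}$ are the values, at the corresponding points $x$, of a single matrix $A$ of linear forms.
\end{claim}

\begin{proof}
Extend the pairing to triples by summing over the components. For two staircases $(u,w,z)$ and $(u',w',z')$ of degree $0$ we have:
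\begin{equation}\label{triple}
\langle u',\bl\cdot z\rangle=\langle\bl u',z\rangle=\langle dw',z\rangle=\langle w',dz\rangle
=\sum_{\sigma\in\mathfrak S_3}\sgn(\sigma)\,\langle w'_{\sigma(1)},\ell_{\sigma(2)}w_{\sigma(3)}\rangle.
\end{equation}
Since $\langle w'_i,\ell_jw_k\rangle=\langle w_k,\ell_jw'_i\rangle$, the right-hand side changes sign when the staircases are exchanged. The left-hand side depends on $(u',w',z')$ only through the class $[u']$. By skew-symmetry, it then depends on $(u,w,z)$ only through $[u]$. As $V=U^*$, the map $A_{\bl}$ is well defined and skew-symmetric. It is linear because the equations \eqref{staircase} are.

Now choose, independently of $\bl$, a linear map $h:K^2_{-1}\to K^1_{-1}$ such that $dh$ is the identity on cocycles. We may take $w_i=h(\ell_iu)$ and $w'_i=h(\ell_iu')$, and then \eqref{triple} becomes \eqref{formula}. This expression is trilinear and alternating in $\ell_1,\ell_2,\ell_3$. It is thus a linear function of the four signed $3\times3$ minors of their coefficient matrix, and these minors are homogeneous coordinates of $x$.
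\end{proof}

\subsubsection{Proof of the theorem III. Computing the cokernel}

Put $\ev(f,g)=f(x)$. This is a map of complexes $\ev:K_1\to I(1)|_x$, and it fits into exact sequences:
\begin{equation}\label{rows}
K^p_{-2}\xr{\ \bl\ }(K^p_{-1})^{\oplus3}\xr{\ \bl\times\ }(K^p_0)^{\oplus3}\xr{\ \bl\cdot\ }K^p_1\xr{\ \ev\ }I^p(1)|_x\to0.
\end{equation}
Indeed, on the first summand of $K^p$ exactness is \eqref{koszul}, applied to the line bundles in $I^p$. On the second it is the transpose of \eqref{koszul}, applied to those in $I^{2-p}$. For $p\ge3$ the second summand is zero, so the first map in \eqref{rows} is injective.

\begin{claim}\label{chase}
Let $p\ge0$, and let $c\in K^p_1$ be a cocycle with $\ev(c)=0$. If $p=0$, then $[c]$ lies in the image of $A_{\bl}$. If $p\ge1$, then $c=db$ for some $b$ with $\ev(b)=0$.
\end{claim}

\begin{proof}
We use \eqref{rows} three times. First, $c=\bl\cdot z$ for some $z$. Next, $\bl\cdot dz=dc=0$, so $dz=\bl\times w$ for some $w$. Finally, $\bl\times dw=0$, so $dw=\bl u$ for some $u$. Since $\bl\,du=0$ and $du\in K^{p+3}_{-2}$, we have $du=0$. Hence $(u,w,z)$ is a staircase of degree $p$, and this settles the case $p=0$.

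If $p\ge1$, Claim \ref{exact} allows us to solve, one after the other, the equations:
\[
d\tilde u=u,\qquad d\tilde w=w-\bl\tilde u,\qquad d\tilde z=z-\bl\times\tilde w,
\]
since at each step the right-hand side is killed by $d$. Then $b=\bl\cdot\tilde z$ satisfies $db=\bl\cdot z=c$ and $\ev(b)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The projection $(f,g)\mapsto f$ induces a linear map $V\to\HH^0(F(1))$. Together with Claim \ref{matrix}, it gives maps of vector bundles:
\begin{equation}\label{presentation}
U\otimes\OO(-2)\xr{A}V\otimes\OO(-1)\to F\to0.
\end{equation}
Up to a twist, their fibres at $x$ are $A_{\bl}$ and $\ev:V\to F(1)|_x$. We have $\ev\circ A_{\bl}=0$ because $\bl$ vanishes at $x$, so by Claim \ref{chase} the kernel of $\ev$ is the image of $A_{\bl}$.

To see that $\ev$ is onto, take $e\in F(1)|_x\subseteq I^0(1)|_x$, and choose $a\in K^0_1$ with $\ev(a)=e$. Then $\ev(da)=\partial e=0$, so Claim \ref{chase} gives $b$ with $db=da$ and $\ev(b)=0$. The cocycle $a-b$ has value $e$.

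Thus \eqref{presentation} is exact on every fibre, and $A$ has constant co-rank $2$ and cokernel $F$. Dualising and twisting by $\OO(-3)$, we find that the transpose of $A$, which is $-A$, has kernel $F^*(-3)=G$. Finally, first Chern classes give the size of $A$:
\[
\dim V=c_1(F)-c_1(G)=(\tfrac r2-2)+(\tfrac r2+4)=r+2. \qedhere
\]
\end{proof}

\begin{rem}
Apart from the final count, the rank of $F$ served only to make $\beta$ symmetric. Let $F$ be a vector bundle of any rank on $\PP^3$, and put $G=F^*(-3)$. If $\HH^0(G(1))=0$ and a class $\beta\in\HH^2((S^2F^*)(-3))$ satisfies $(\star)$, the same proof gives a skew-symmetric matrix of linear forms with kernel $G$ and cokernel $F$.
\end{rem}

\section{One condition is enough}\label{one condition}

For a general instanton, the implication $(\star)\Rightarrow(\star\star)$ is proved in \cite[Thms.~3.6 and 4.1]{BFM} from the minimal free resolutions of the bundle and of its cohomology module. With the complex $K$ at hand, no extra assumption on the bundle is needed.

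\begin{thm}
Let $r$ and $E$ be as in Section \ref{setup}. Every class $\beta$ that satisfies $(\star)$ also satisfies $(\star\star)$. Hence $(\star\star)$ can be omitted from Theorem \ref{main}.
\end{thm}

\begin{proof}
We first show that $\HH^0(G(1))=0$. By the first part of Claim \ref{exact} and by \eqref{les}, all the maps $\mu^p_t$ with $t=-1,0$ are bijective. So $G(-1)$ and $G$ have no $\HH^0$ and no $\HH^1$. Moreover, multiplication by a non-zero linear form $\HH^2(G(-1))\to\HH^2(G)$ is identified with the multiplication $\HH^0(F(-1))\to\HH^0(F)$, which is injective. For every plane $\Pi\subset\PP^3$, the restriction sequence now gives:
\[
\HH^0(G|_\Pi)=\HH^1(G|_\Pi)=0.
\]

Suppose that $G(1)$ has a non-zero section, and restrict it to a plane $\Pi$ on which it is not identically zero. The restriction cannot vanish along a curve, because $\HH^0(G|_\Pi)=0$. Its zero scheme $Z$ is therefore finite, of length $c_2(G(1))=c_2(E)+(\frac r4+1)^2>0$, and we have an exact sequence:
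\[
0\to\OO_\Pi(-1)\to G|_\Pi\to\II_{Z/\Pi}(-\tfrac r2-3)\to0.
\]
It follows that $\HH^1(\II_{Z/\Pi}(-\frac r2-3))=0$. But then $\HH^0(\OO_\Pi(-\frac r2-3))=0$ maps onto $\HH^0(\OO_Z)\ne0$, which is absurd.

Hence $\HH^0(G(1))=0$, and Claim \ref{chase} applies. Let $c\in K^p_1$ be a cocycle, with $p\ge1$. The complex $I(1)|_x$ is exact in degree $p$ and $\ev$ is surjective, so after subtracting a coboundary we may assume $\ev(c)=0$. By Claim \ref{chase}, $c$ is a coboundary. Thus $\HH^p(K_1)=0$ for $p\ge1$, and \eqref{les} shows that $\mu^p_1$ is surjective for $p=0$ and bijective for $p\ge1$. Together with $\HH^0(G(1))=0$, this is $(\star\star)$.
\end{proof}

\begin{thebibliography}{CEFS13}

\bibitem[Bal00]{balmer}
P.~Balmer, \emph{Triangular Witt groups. I. The 12-term localization exact sequence}, $K$-Theory \textbf{19} (2000), 311--363.

\bibitem[Bei78]{beilinson}
A.~A. Beilinson, \emph{Coherent sheaves on $\mathbf P^n$ and problems in linear algebra}, Funktsional. Anal. i Prilozhen. \textbf{12} (1978), no.~3, 68--69.

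\bibitem[BFL18]{BFL}
A.~Boralevi, D.~Faenzi, and P.~Lella, \emph{Truncated modules and linear presentations of vector bundles}, Int. Math. Res. Not. (2018), no.~17, 5347--5377, arXiv:1505.04204.

\bibitem[BFM13]{BFM}
A.~Boralevi, D.~Faenzi, and E.~Mezzetti, \emph{Linear spaces of matrices of constant rank and instanton bundles}, Adv. Math. \textbf{248} (2013), 895--920, arXiv:1207.6299.

\bibitem[CC97]{CC}
G.~Casnati and F.~Catanese, \emph{Even sets of nodes are bundle symmetric}, J. Differential Geom. \textbf{47} (1997), 237--256.

\bibitem[CEFS13]{CEFS}
A.~Chiodo, D.~Eisenbud, G.~Farkas, and F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. \textbf{194} (2013), 73--118.

\bibitem[EFS03]{EFS}
D.~Eisenbud, G.~Fl{\o}ystad, and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

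\bibitem[ES03]{ES}
D.~Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, no.~52, Springer-Verlag, 1977.

\bibitem[IL99]{IL}
B.~Ilic and J.~M. Landsberg, \emph{On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties}, Math. Ann. \textbf{314} (1999), 159--174.

\bibitem[Kap88]{kapranov}
M.~M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[Syl86]{sylvester}
J.~Sylvester, \emph{On the dimension of spaces of linear transformations satisfying rank conditions}, Linear Algebra Appl. \textbf{78} (1986), 1--10.

\bibitem[Wal96]{walter}
C.~H. Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. \textbf{5} (1996), 671--704.

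\bibitem[Wes96]{westwick}
R.~Westwick, \emph{Spaces of matrices of fixed rank. II}, Linear Algebra Appl. \textbf{235} (1996), 163--169.

\end{thebibliography}

\end{document}
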